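\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry,tikz,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title[Tracy--Widom fluctuations of the log-gamma polymer]{A short proof of Tracy--Widom fluctuations for the log-gamma polymer with general parameters and slopes}
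\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barraquand, Corwin and Dimitrov that the log-gamma polymer free energy has GUE Tracy--Widom fluctuations for every shape parameter and in every direction away from the axes. The only input about the model is the Laplace transform formula of Borodin, Corwin and Remenik. Factoring out an explicit operator of determinant one turns that formula into a Fredholm determinant on a vertical line next to the saddle point. The new kernel is then bounded in one step, by integrating along a hyperbola. The same bound gives the moderate deviation estimate for the upper tail and the Baik--Ben Arous--P\'ech\'e limit with two sets of parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{The log-gamma polymer}

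Sepp\"al\"ainen's log-gamma polymer \cite{Sep} is a directed polymer on $\Z^2$ whose partition function has an explicit Laplace transform. Barraquand, Corwin and Dimitrov \cite{BCD} proved that its free energy has Tracy--Widom fluctuations at all temperatures and for all slopes. The purpose of this paper is to give a much shorter proof of that theorem. The argument also recovers the two other main results of \cite{BCD}. All three statements below are theirs, and only the proofs are new.

\begin{definition}
Let $M,N\geq1$, and let $\vec\alpha\in\R^M$ and $\vec a\in\R^N$ satisfy $\max(\vec a)<\min(\vec\alpha)$. Take independent weights $\omega_{i,j}$, $1\le i\le M$, $1\le j\le N$, where $\omega_{i,j}$ has density
\begin{equation}\label{density}
\Gamma(\alpha_i-a_j)^{-1}\,x^{-(\alpha_i-a_j)-1}e^{-1/x},\qquad x>0 .
\end{equation}
The \emph{partition function} is $Z^{M,N}=\sum_\pi\prod_{(i,j)\in\pi}\omega_{i,j}$, where $\pi$ runs over the up-right lattice paths from $(1,1)$ to $(M,N)$.
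\end{definition}

\subsection{GUE Tracy--Widom asymptotics}\label{secGUE}

Let all $a_j$ equal $0$ and all $\alpha_i$ equal $\theta>0$. Write $\Psi=\Gamma'/\Gamma$. The function $\Psi'(z)=\sum_{n\ge0}(n+z)^{-2}$ decreases from $\infty$ to $0$ on $(0,\infty)$, so there is a unique $z_c\in(0,\theta)$ with
\begin{equation}\label{zc}
\sum_{n\ge0}\frac{N}{p_n^2}=\sum_{n\ge0}\frac{M}{q_n^2},\qquad\text{where }p_n=n+z_c,\quad q_n=n+\theta-z_c .
\end{equation}
The rescaled free energy is
\[
\cF(M,N)=\frac{\log Z^{M,N}+\mu}{\sigma M^{1/3}},\qquad
\mu=N\Psi(p_0)+M\Psi(q_0),\qquad
M\sigma^3=\sum_{n\ge0}\Big(\frac{N}{p_n^3}+\frac{M}{q_n^3}\Big).
\]
The numbers $z_c$, $\mu/M$ and $\sigma$ are smooth functions of $N/M$, denoted by $g^{-1}$, $h_\theta$ and $\sigma_\theta$ in \cite{BCD}. The GUE Tracy--Widom distribution function \cite{TW} is $F_{\rm GUE}(r)=\det(I-K_{\Ai})_{L^2(r,\infty)}$, where $K_{\Ai}(s,s')=\int_0^\infty\Ai(s+t)\Ai(s'+t)\,dt$.

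\begin{theorem}\label{thmGUE}
Fix $\theta>0$ and $\delta\in(0,1)$. If $M,N\to\infty$ with $N/M\in[\delta,\delta^{-1}]$, then
\[
\PP\big(\cF(M,N)\le r\big)\longrightarrow F_{\rm GUE}(r)\qquad\text{for every }r\in\R .
\]
\end{theorem}

\begin{remark}\label{remSym}
Exchanging $M$ and $N$ sends $z_c$ to $\theta-z_c$, and preserves $\mu$, $M\sigma^3$ and the law of $Z^{M,N}$. We may therefore assume $M\ge N$.
\end{remark}

\begin{remark}
For $M=N$, Theorem \ref{thmGUE} is due to Borodin, Corwin and Remenik \cite{BCR} when $\theta$ is small, and to Krishnan and Quastel \cite{KQ} for all $\theta$. Imamura, Mucciconi and Sasamoto later obtained a different formula from periodic Schur measures through a $q\to1$ limit. Their saddle point analysis \cite[Theorem 6.6]{IMS} uses the exponent of the diagonal case, and is short because both integration variables run over vertical lines. Off the diagonal, the gamma factors grow exponentially along vertical lines in one of the two variables, so one contour has to bend. We know of no earlier proof for general slopes other than that of \cite{BCD}.
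\end{remark}

\subsection{Moderate deviation estimate}

In the same setting, the upper tail of the free energy obeys the following bound, which is \cite[Theorem 1.7]{BCD}.

\begin{theorem}\label{thmTail}
Fix $\theta>0$ and $\delta\in(0,1)$. There are $C_1,C_2,c_1,c_2>0$ such that, whenever $N/M\in[\delta,\delta^{-1}]$ and $r\ge0$,
\[
\PP\big(\cF(M,N)\ge r\big)\le C_1e^{-c_1M}+C_2e^{-c_2r^{3/2}} .
\]
\end{theorem}

\subsection{Baik--Ben Arous--P\'ech\'e asymptotics}

A critical perturbation of finitely many rows and columns leads to the distribution of \cite{BBP}, in the version with two sets of parameters introduced in \cite{BP}. We write $\ii=\sqrt{-1}$, orient all unbounded contours upwards, and let $C_{z,\varphi}$ be the union of the two rays $z+e^{\pm\ii\varphi}[0,\infty)$.

\begin{definition}\label{defBBP}
Let $\mm,\nn\ge0$, $\vec x\in\R^\nn$, $\vec y\in\R^\mm$ and $\max(\vec x)<v_0<w_0<\min(\vec y)$, where an empty vector imposes no condition. Put $\beta(\zeta)=\prod_j(\zeta-x_j)\big/\prod_i(y_i-\zeta)$. Then $F_{{\rm BBP};\vec x,\vec y}(r)$ is the Fredholm determinant $\det(I+K^{\rm BBP})$ on $C_{v_0,3\pi/4}$, where
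\[
K^{\rm BBP}(v,v')=\frac1{2\pi\ii}\int_{C_{w_0,\pi/4}}\frac{X^{\rm BBP}(w,v)}{w-v'}\,dw,\qquad
X^{\rm BBP}(w,v)=\frac{\beta(w)}{\beta(v)}\,\frac{e^{w^3/3-v^3/3+r(v-w)}}{v-w}.
\]
\end{definition}

By Lemma \ref{lemFred}(i) below, this is a well-defined continuous function of $r$. The next result is \cite[Theorem 1.15]{BCD}.

\begin{theorem}\label{thmBBP}
Fix $\theta>0$, $\delta\in(0,1)$ and $\vec x,\vec y$ as above. Let $M,N\to\infty$ with $N/M\in[\delta,\delta^{-1}]$, and let $z_c,\mu,\sigma$ be as in Section \ref{secGUE}. Consider the polymer of size $(M+\mm)\times(N+\nn)$ with
\[
a_j=z_c+\frac{x_j+o(1)}{\sigma M^{1/3}}\quad(j\le\nn),\qquad
\alpha_i=z_c+\frac{y_i+o(1)}{\sigma M^{1/3}}\quad(i\le\mm),
\]
and with $a_j=0$, $\alpha_i=\theta$ for all other indices. Then for every $r\in\R$,
\[
\PP\Big(\frac{\log Z^{M+\mm,N+\nn}+\mu}{\sigma M^{1/3}}\le r\Big)\longrightarrow F_{{\rm BBP};\vec x,\vec y}(r).
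\]
\end{theorem}

\subsection{Explanation of the method}

The Fredholm determinant formulas for this model are built from the expression
\[
\frac{\pi}{\sin\pi(v-w)}\,\frac{W(w)}{W(v)},
\]
where $W$ is a ratio of gamma functions. There are two difficulties, and both come from the poles of the sine.

The first is to find a formula whose contours reach the saddle point $z_c$. In \cite[Section 2]{BCD} this is done by starting from a formula of \cite{BCFV} for a mixed discrete and semi-discrete polymer, deforming two infinite contours that depend on each other, continuing analytically, and removing the semi-discrete part. We start instead from the older formula of \cite{BCR} for the log-gamma polymer itself. Its kernel, written as $A$ below, factors as
\[
I+A=(I+K)(I+V),\qquad\det(I+V)=1,
\]
where $K$ is the kernel we want and $V$ is rational. The factorization is the residue theorem on a rectangle.

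The second difficulty is to bound the kernel. In \cite{BCD} this takes estimates on several pieces of contour, a case analysis of the residues of the sine, and a truncation of the Fredholm series. We let $w$ run over a vertical line and, for each $w$, integrate in $v$ along the rectangular hyperbola through $w$, closed up by a vertical segment. This contour passes around all the poles $w-1,w-2,\dots$, so no residues arise in the asymptotic analysis. Moreover $|W|$ is monotone along the hyperbola, so $W(v)$ can be compared directly with $W(w)$. The result is a single integrable bound, and dominated convergence finishes the proof.

\begin{remark}
Several ingredients are borrowed. Contours that enclose all the zeros of $W$ go back to \cite{BCF,BCFV}, and a vertical $w$-contour is combined with them in \cite[Theorem 4.1]{KQ}. Both monotonicity properties in Lemma \ref{lemMono} appear in qualitative form in \cite[Lemmas 5.2 and 5.3]{BCD}, where they control an auxiliary piece of contour. We prove them again, with the rate that we need. Analytic continuation in the parameters, the reductions by symmetry, and the choice of scale in Section \ref{secTail} are also used in \cite{BCD}. The new points are the factorization and the use of the hyperbola through $w$ as the contour of integration.
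\end{remark}

\subsection{Outline}

Section \ref{secLaplace} derives the Laplace transform formula on a vertical line, and Section \ref{secAsym} bounds its kernel. The proof of Theorem \ref{thmGUE} is completed in Section \ref{secProofGUE}. Sections \ref{secTail} and \ref{secProofBBP} treat Theorems \ref{thmTail} and \ref{thmBBP}.

\section{Laplace transform formula}\label{secLaplace}

In this section we prove Theorem \ref{thmLaplace}, which writes $\E[e^{-uZ^{M,N}}]$ as a Fredholm determinant on any vertical line separating $\vec a$ from $\vec\alpha$. Throughout the section $M\ge N\ge1$ and $u>0$ are fixed, and
\[
W(z)=u^z\,\frac{\prod_{i=1}^M\Gamma(\alpha_i-z)}{\prod_{j=1}^N\Gamma(z-a_j)},\qquad
X(w,v)=\frac{\pi}{\sin\pi(v-w)}\,\frac{W(w)}{W(v)},\qquad
\ell_b=b+\ii\R .
\]
We use two consequences of Stirling's formula. First, since $M\ge N$, the function $W$ grows at most polynomially along vertical lines. Second,
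\begin{equation}\label{decay}
1/W(v)=O(e^{-|v|})\quad\text{as $v\to\infty$ with $|\arg(-v)|\le\pi/3$,}
\end{equation}
provided that all $|\Im(v-a_j)|$ stay bounded away from $0$. Indeed, by the reflection formula $|1/W(v)|$ is then at most $Ce^{C|v|}\prod_j|\Gamma(1+a_j-v)|^{-1}\prod_i|\Gamma(\alpha_i-v)|^{-1}$, and each of these gamma functions has modulus at least $e^{c|v|\log|v|}$.

\subsection{Background on Fredholm determinants}

Contours carry the measure $dz/2\pi\ii$ and real intervals carry Lebesgue measure. Products of kernels denote compositions. We define
\[
\det(I+K)=1+\sum_{n\ge1}\frac1{n!}\int\!\cdots\!\int\det\big[K(w_i,w_j)\big]_{i,j=1}^n ,
\]
which does not change if $K$ is transposed. A measurable kernel $K$ is \emph{dominated} by $\phi$ if $\phi$ is integrable and $|K(w,w')|\le\phi(w)$ for all $w,w'$. We need three classical facts.

\begin{lemma}\label{lemFred}
\leavevmode
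\begin{enumerate}
\item[(i)] If $K$ is dominated by $\phi$, the $n$th term of the series has modulus at most $n^{n/2}\|\phi\|_1^n/n!$. If kernels dominated by a common $\phi$ converge pointwise, or depend holomorphically on parameters, then so do their determinants.
\item[(ii)] If $K$ and $V$ are dominated, then $\det(I+K)\det(I+V)=\det(I+K+V+KV)$.
\item[(iii)] If $|P(w,v)|\sup_{w'}|Q(v,w')|$ is integrable in $(w,v)$, then $\det(I+PQ)=\det(I+QP)$. Here $v$ and $w$ may range over different spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Hadamard's inequality and dominated convergence. Part (ii) is Fredholm's multiplication theorem for bounded kernels on a space with a finite complex measure \cite[Section 3.4]{AGZ}, applied after absorbing a common dominating function into the measure. In (iii), Fubini's theorem shows that the $n$th term of either series is
\begin{equation}\label{nthterm}
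\frac1{n!}\int\!\cdots\!\int\prod_{i=1}^nP(w_i,v_i)\,\det\big[Q(v_i,w_j)\big]_{i,j=1}^n ,
\end{equation}
integrated over all $2n$ variables.
\end{proof}

\subsection{The small contour formula}

The following is the only result about the polymer that we quote. It is the case $\delta_1=1/4$, $\delta_2=1/2$ of \cite[Corollary 1.8]{BCR}, which is deduced there from the integral formula of \cite{COSZ}.

\begin{proposition}[\cite{BCR}]\label{propBCR}
Let $M\ge N$ and $u>0$. Suppose that $\alpha_i>1/2$ and $0\le a_j<1/4$ for all $i,j$. Then $\E[e^{-uZ^{M,N}}]=\det(I+K_0)$ on the positively oriented circle $|v|=1/4$, where
\[
K_0(v,v')=\frac1{2\pi\ii}\int_{\ell_{1/2}}\frac{X(w,v)}{w-v'}\,dw .
\]
\end{proposition}

Here the $w$-contour has to pass between $v$ and $v+1$ for every $v$ on a loop around the $a_j$. This keeps both contours away from $z_c$ when $\theta$ is large.

\subsection{Laplace transform on a vertical line}

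Let $\max(\vec a)<b<\min(\vec\alpha)$ and $w\in\ell_b$. The poles of $X(w,\cdot)$ to the left of $\ell_b$ are
\begin{equation}\label{poles}
a_j-n\quad\text{and}\quad w-1-n,\qquad 1\le j\le N,\quad n\ge0 .
\end{equation}
We call a simple contour in $\{\Re v<b\}$ \emph{admissible} for $w$ if it has these poles on its left and its two ends go to infinity, along lines or hyperbolas, in the two regions
\[
\{|\arg(-v)|\le\pi/3,\ \pm\Im v\ge|\Im w|+2\}.
\]
An example is the boundary of the half-strip $\Pi_T=\{\Re v<b',\ |\Im v|<T\}$, with $b'$ slightly smaller than $b$ and $T\ge|\Im w|+2$. For $w,w'\in\ell_b$ define
\begin{equation}\label{defK}
K(w,w')=\frac1{2\pi\ii}\int_{\cC}\frac{X(w,v)}{w'-v}\,dv,\qquad\cC\text{ admissible for }w .
\end{equation}
By \eqref{decay} and Cauchy's theorem, the integral converges and does not depend on $\cC$.

\begin{theorem}\label{thmLaplace}
If $M\ge N$, $u>0$ and $\max(\vec a)<b<\min(\vec\alpha)$, then $K$ is dominated and
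\begin{equation}\label{laplace}
\E\big[e^{-uZ^{M,N}}\big]=\det(I+K)_{L^2(\ell_b)} .
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{thmLaplace}}

Adding the same constant to $b$ and to all $a_j,\alpha_i$ changes neither side of \eqref{laplace}. So we assume $b=1/2$ and write $\ell=\ell_{1/2}$. The proof has three steps, and each uses the rational function
\[
R(z)=\frac{W(z)}{W(z-1)}=\frac{u}{\prod_i(\alpha_i-z)\prod_j(z-1-a_j)} .
\]

\step{1} We show that $K$ is dominated and reduce to the case $\vec a\in(0,1/4)^N$. Let $\vec a$ range over the connected open set $U\subset\mathbb C^N$ given by $\Re a_j<1/2$ and $|\Im a_j|<1$. All bounds in this step are uniform in $w'\in\ell$ and locally uniform in $\vec a$.

Formula \eqref{defK} with $\cC=\partial\Pi_T$ shows that $K(w,w')$ is holomorphic in $\vec a$, and bounded when $w$ is bounded. For $|\Im w|\ge3$, shrink $\Pi_T$ to $\Pi_2$ and collect the residues at the points $w-n$, as \eqref{decay} permits:
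\begin{equation}\label{series}
K(w,w')=\frac1{2\pi\ii}\int_{\partial\Pi_2}\frac{X(w,v)}{w'-v}\,dv+\sum_{n\ge1}(-1)^n\frac{R(w)R(w-1)\cdots R(w-n+1)}{w'-w+n}.
\end{equation}
The integral is $O(|W(w)|e^{-\pi|\Im w|})$, which decays exponentially. Each factor $R$ has modulus at most $u(|\Im w|-1)^{-2}$, so the sum is $O(|w|^{-2})$ as $w\to\infty$. Hence $|K(w,w')|\le C(1+|w|)^{-2}$.

By Lemma \ref{lemFred}(i), the right side of \eqref{laplace} is holomorphic on $U$. So is the left side, since it is the integral of a bounded function against the product of the densities \eqref{density}. It therefore suffices to prove \eqref{laplace} for $\vec a\in(0,1/4)^N$. We assume this from now on. All poles of $R$ then lie strictly to the right of $\ell$.

\step{2} Define a dominated kernel on $\ell$ by
\[
V(w,w')=\frac{R(w)}{w'-w+1}.
\]
We show that $\det(I+V)=1$. If $f$ is rational, vanishes at infinity and has all its poles to the right of $\ell$, then closing the contour to the left gives
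\begin{equation}\label{cauchy}
\frac1{2\pi\ii}\int_\ell\frac{f(z)}{z-v}\,dz=f(v),\qquad\Re v<1/2 .
\end{equation}
By induction, $V^n(w,w')=R(w)\cdots R(w-n+1)/(w'-w+n)$. Thus $V^n(w,w)$ is a rational function that is $O(|w|^{-2})$ and has all its poles to the right of $\ell$, so $\int_\ell V^n(w,w)\,dw=0$ for all $n\ge1$. On expanding the determinants over permutations, every term of the series for $\det(I+V)$ after the initial $1$ is a sum of products of these integrals. This proves the claim.

\step{3} We compute $K+V+KV$. Take $\cC=\partial\Pi_T$ with $b'\in(1/4,1/2)$, and note that $X(w,v)R(v)=-X(w,v-1)$. By Fubini's theorem and \eqref{cauchy},
\[
(KV)(w,w')=\frac1{2\pi\ii}\int_{\cC}X(w,v)V(v,w')\,dv=-\frac1{2\pi\ii}\int_{\cC-1}\frac{X(w,v)}{w'-v}\,dv .
\]
The contours $\cC$ and $\cC-1$ differ by the boundary of the rectangle $\{b'-1<\Re v<b',\ |\Im v|<T\}$. Hence $(K+KV)(w,w')$ is the sum of the residues of $X(w,v)/(w'-v)$ in this rectangle. The poles there are the $a_j$ and $w-1$, and the residue at $w-1$ is $-V(w,w')$. Therefore
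\[
K+V+KV=A,\qquad\text{where}\quad A(w,w')=\frac1{2\pi\ii}\oint_{|v|=1/4}\frac{X(w,v)}{w'-v}\,dv .
\]
Lemma \ref{lemFred}(ii) and Step 2 give $\det(I+K)=\det(I+A)$. Finally, $A=XQ$ with $Q(v,w')=1/(w'-v)$, and $QX$ is the transpose of $K_0$. By Lemma \ref{lemFred}(iii) and Proposition \ref{propBCR}, $\det(I+A)=\det(I+K_0)=\E[e^{-uZ^{M,N}}]$. \qed

\section{Asymptotic analysis of the kernel}\label{secAsym}

In this section we prove Proposition \ref{propBound}, the estimate behind all three theorems. We work in the setting of Section \ref{secGUE} with $\delta M\le N\le M$. Then $p_0\le q_0$ by \eqref{zc}, and $p_0,q_0,\sigma$ lie in a compact subset of $(0,\infty)$ that depends only on $\theta$ and $\delta$.

\subsection{The rescaled kernel}

On the plane slit along $(-\infty,-p_0]$ and $[q_0,\infty)$, define
\[
G(\zeta)=N\log\frac{\Gamma(p_0+\zeta)}{\Gamma(p_0)}-M\log\frac{\Gamma(q_0-\zeta)}{\Gamma(q_0)}-\mu\zeta,\qquad G(0)=0 .
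\]
The series for $\Psi$, followed by \eqref{zc}, gives
\begin{equation}\label{Gprime}
\begin{split}
G'(\zeta)&=\sum_{n\ge0}\Big[N\Big(\frac1{p_n}-\frac1{p_n+\zeta}\Big)+M\Big(\frac1{q_n}-\frac1{q_n-\zeta}\Big)\Big]\\
&=-\zeta^2\sum_{n\ge0}\Big[\frac{N}{p_n^2(p_n+\zeta)}+\frac{M}{q_n^2(q_n-\zeta)}\Big].
\end{split}
\end{equation}
Given $r\in\R$ and $\rho\ge1$, put
\[
u=e^{\mu-r\sigma M^{1/3}},\qquad\eps=\frac{\rho}{\sigma M^{1/3}},\qquad H(\zeta)=G(\eps\zeta).
\]
Only $\rho=1$ is needed for Theorems \ref{thmGUE} and \ref{thmBBP}. By \eqref{Gprime},
\begin{equation}\label{taylor}
H(\zeta)=-\tfrac13\rho^3\zeta^3\big(1+O(\eps|\zeta|)\big)\qquad\text{for }\eps|\zeta|\le p_0/2,
\end{equation}
with a constant depending only on $\theta$ and $\delta$. Also $W(z_c+\eps\zeta)=W(z_c)e^{-H(\zeta)-\rho r\zeta}$. For $\eps<q_0$, apply Theorem \ref{thmLaplace} with $b=z_c+\eps$ and substitute $z=z_c+\eps\zeta$ in all variables. Writing $\cF=\cF(M,N)$, we get
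\begin{equation}\label{rescaled}
\E\big[\exp\big(-e^{\sigma M^{1/3}(\cF-r)}\big)\big]=\det(I+K_\eps)_{L^2(\ell_1)},\qquad
K_\eps(w,w')=\frac1{2\pi\ii}\int_\cC\frac{X_\eps(w,v)}{w'-v}\,dv,
\end{equation}
where $\cC$ is any contour that is admissible in the original variables, and
\[
X_\eps(w,v)=\frac{\pi\eps}{\sin\pi\eps(v-w)}\,e^{H(v)-H(w)+\rho r(v-w)} .
\]

For $h>0$, let $\cC_h$ consist of the segment $[-\ii h,\ii h]$ and the two branches $\{t\pm\ii\sqrt{h^2+t^2}:t\le0\}$. See Figure \ref{figC}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42]
\draw[gray] (-8,0)--(4,0);
\draw[dashed] (1,-5.5)--(1,5.5) node[right]{$\ell_1$};
\draw[thick] (0,-2)--(0,2);
\draw[thick,domain=-5:0,smooth] plot (\x,{sqrt(4+\x*\x)});
\draw[thick,domain=-5:0,smooth] plot (\x,{-sqrt(4+\x*\x)});
\draw[thick,dotted,domain=0:1,smooth] plot (\x,{sqrt(4+\x*\x)});
\fill (1,2.236) circle (4pt) node[right]{$w$};
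\fill (-3,2.236) circle (4pt) node[below]{\footnotesize $w-1/\eps$};
\fill (-7,2.236) circle (4pt) node[below]{\footnotesize $w-2/\eps$};
\node at (-2.4,4.3) {$\cC_h$};
\end{tikzpicture}
\caption{The contour $\cC_h$ when $h^2=(\Im w)^2-1$. Its hyperbola, continued to the right, passes through $w$.}
\label{figC}
\end{figure}

\begin{proposition}\label{propBound}
Fix $\theta$, $\delta$, $r_0\ge0$ and $k\ge2$. For every sufficiently large $h_0$ there are $C,\eps_0>0$ such that the following holds whenever $r\ge-r_0$, $\rho\ge1$ and $\eps\le\eps_0$. Let $w=1+\ii\eta\in\ell_1$ and $h=\max(h_0^2,\eta^2-1)^{1/2}$. Then one may take $\cC=\cC_h$ in \eqref{rescaled}, and
\begin{align}
|X_\eps(w,v)|&\le Ce^{C\rho^3-\rho r}(1+|\eta|)^{1-2k}e^{-|\Re v|}&&\text{for }v\in\cC_h,\label{Xbound}\\
|K_\eps(w,w')|&\le Ce^{C\rho^3-\rho r}(1+|\eta|)^{-2}&&\text{for }w'\in\ell_1.\label{Kbound}
\end{align}
\end{proposition}

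\subsection{Two monotonicity properties}

\begin{lemma}\label{lemMono}
\leavevmode
\begin{enumerate}
\item[(a)] For real $y$, the quantity $\Re G(\ii y)$ is a nondecreasing function of $|y|$.
\item[(b)] For $h>0$ and $t\in\R$, we have $\dfrac{d}{dt}\Re G\big(t\pm\ii\sqrt{h^2+t^2}\big)\ge\dfrac M4\log\Big(1+\dfrac{h^2}{\theta^2}\Big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Re G(\bar\zeta)=\Re G(\zeta)$, we may work in the upper half-plane.

(a) Let $y>0$. Put $\psi(s)=s^2/(s^2+y^2)$, which is increasing for $s>0$, and $d_n=M/q_n^2-N/p_n^2$. By the first line of \eqref{Gprime} and $q_n\ge p_n$,
\[
\frac1y\,\frac{d}{dy}\Re G(\ii y)=\sum_{n\ge0}\Big[\frac{M}{q_n^2}\psi(q_n)-\frac{N}{p_n^2}\psi(p_n)\Big]\ge\sum_{n\ge0}d_n\psi(p_n).
\]
We have $\sum d_n=0$ by \eqref{zc}, and $p_n/q_n$ is nondecreasing in $n$. So there is an $m$ with $d_n<0$ for $n<m$ and $d_n\ge0$ for $n\ge m$. The last sum equals $\sum d_n(\psi(p_n)-\psi(p_m))$, whose terms are all nonnegative.

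(b) Let $\zeta=t+\ii y$ with $y=\sqrt{h^2+t^2}$, so that $d\zeta/dt=\ii\bar\zeta/y$. By the second line of \eqref{Gprime},
\[
\frac{d}{dt}\Re G(\zeta)=\frac{|\zeta|^2}{y}\sum_{n\ge0}\Im\Big[\frac{N\zeta}{p_n^2(p_n+\zeta)}+\frac{M\zeta}{q_n^2(q_n-\zeta)}\Big]
=\sum_{n\ge0}\Big[\frac{N|\zeta|^2}{p_n|p_n+\zeta|^2}+\frac{M|\zeta|^2}{q_n|q_n-\zeta|^2}\Big].
\]
Drop the terms containing $N$, and use $|q_n-\zeta|^2\le2(q_n^2+|\zeta|^2)$, $|\zeta|\ge h$ and $q_0<\theta$. This gives the lower bound
\[
\frac M2\sum_{n\ge0}\frac{h^2}{q_n(q_n^2+h^2)}\ge\frac M2\int_\theta^\infty\frac{h^2\,dq}{q(q^2+h^2)}=\frac M4\log\Big(1+\frac{h^2}{\theta^2}\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{propBound}}\label{secProofBound}

We treat the sine in Step 1 and the exponential in Step 2. Take $\eps_0\le1/4$, and smaller than the lower bound for $p_0$.

\step{1} Let $v\in\cC_h$. If $|\Re v|\le2$, then $\Re(w-v)\in[1,3]$, so $v-w$ is at distance at least $1$ from $\eps^{-1}\Z$. If $|\Re v|\ge2$, then $(\Im v)^2\ge h^2+4\ge\eta^2+3$, so
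\begin{equation}\label{gap}
|\Im v|-|\eta|\ge\sqrt{\eta^2+3}-|\eta|\ge(1+|\eta|)^{-1}.
\end{equation}
In particular the poles $w-n/\eps$, $n\ge1$, whose real parts are at most $-3$, lie between the two branches. The other poles in \eqref{poles} are rescaled to points of the negative real axis. Thus $\cC_h$ is admissible. The inequality $|\sin\pi s|\ge2\operatorname{dist}(s,\Z)$, valid for all complex $s$, now gives
\begin{equation}\label{sine}
\Big|\frac{\pi\eps}{\sin\pi\eps(v-w)}\Big|\le\frac\pi2(1+|\eta|),\qquad v\in\cC_h .
\end{equation}

\step{2} Choose $s_0>0$ with $4k\sigma^3s_0\le1$ for all slopes under consideration. Put $c=s_0/\theta^2$, and require $\eps_0^2\le s_0$. The function $s\mapsto s^{-1}\log(1+sh^2/\theta^2)$ is decreasing, and $M\eps=\rho^3/(\sigma^3\eps^2)$. So Lemma \ref{lemMono}(b) gives
\begin{equation}\label{rate}
\frac{d}{dt}\Re H\big(t\pm\ii\sqrt{h^2+t^2}\big)\ge\frac{\rho^3}{4\sigma^3\eps^2}\log\Big(1+\frac{\eps^2h^2}{\theta^2}\Big)\ge\rho^3k\log(1+ch^2).
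\end{equation}
Let $h_0$ be so large that $k\log(1+ch_0^2)\ge r_0+1$. The right side of \eqref{rate} is then at least $\rho r_0+1$. Using this on the branches and Lemma \ref{lemMono}(a) on the segment, we find
\begin{equation}\label{vbound}
\Re\big[H(v)+\rho rv\big]\le\Re H(\ii h)-|\Re v|,\qquad v\in\cC_h .
\end{equation}
Next, we claim that
\begin{equation}\label{wbound}
\Re H(\ii h)-\Re H(w)\le C\rho^3-k\log(1+ch^2).
\end{equation}
If $h^2=\eta^2-1$, then $w$ is the point $t=1$ of the hyperbola, and \eqref{wbound} follows by integrating \eqref{rate} over $[0,1]$. Otherwise $h=h_0$ and $|w|^2\le h_0^2+2$, and \eqref{wbound} follows from \eqref{taylor} once $\eps_0$ is small.

Since $1+ch^2$ is comparable to $(1+|\eta|)^2$, the bounds \eqref{sine}, \eqref{vbound} and \eqref{wbound} together give \eqref{Xbound}. Then \eqref{Kbound} follows from $|w'-v|\ge1$, $\int_{\cC_h}e^{-|\Re v|}|dv|\le2h+2\sqrt2$ and $k\ge2$. \qed

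\section{Proof of Theorems \ref{thmGUE}, \ref{thmTail} and \ref{thmBBP}}

\subsection{Proof of Theorem \ref{thmGUE}}\label{secProofGUE}

By Remark \ref{remSym} we assume $M\ge N$. Fix $r\in\R$ and take $\rho=1$, so that $\eps\to0$. Apply Proposition \ref{propBound} with $r_0=|r|$ and $k=2$. For fixed $w,w'\in\ell_1$ the contour $\cC_h$ does not depend on $M$ or $N$. By \eqref{taylor}, \eqref{Xbound} and dominated convergence,
\[
K_\eps(w,w')\longrightarrow K_\infty(w,w')=\frac1{2\pi\ii}\int_{\cC_h}\frac{e^{w^3/3-v^3/3+r(v-w)}}{(v-w)(w'-v)}\,dv .
\]
By \eqref{Kbound} and Lemma \ref{lemFred}(i), $\det(I+K_\eps)\to\det(I+K_\infty)$.

The remaining steps are standard. We may replace $\cC_h$ by $\ell_{-1}$, because $\Re(-v^3/3)\le-\frac23(\Im v)^2$ for $1\le-\Re v\le|\Im v|$. Since $e^{r(v-w)}/(w-v)=\int_r^\infty e^{s(v-w)}ds$, we have $K_\infty=-PQ$, where for $s\in(r,\infty)$
\[
P(w,s)=e^{w^3/3-sw},\qquad Q(s,w')=\frac1{2\pi\ii}\int_{\ell_{-1}}\frac{e^{-v^3/3+sv}}{w'-v}\,dv .
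\]
Here $|P(w,s)|\le Ce^{-(\Im w)^2-s}$ and $|Q(s,w')|\le Ce^{-s}$. Writing $1/(w-v)=\int_0^\infty e^{t(v-w)}dt$ and using
\[
\Ai(s)=\frac1{2\pi\ii}\int_{\ell_1}e^{w^3/3-sw}dw=\frac1{2\pi\ii}\int_{\ell_{-1}}e^{-v^3/3+sv}dv,
\]
we get $QP=K_{\Ai}$. So $\det(I+K_\infty)=F_{\rm GUE}(r)$ by Lemma \ref{lemFred}(iii).

Let $\xi$ be an exponential variable of mean $1$, independent of the weights. The expectation in \eqref{rescaled} equals $\PP(\cF-\eps\log\xi\le r)$, and we have shown that it tends to $F_{\rm GUE}(r)$ for every $r$. Since $\eps\log\xi\to0$ in probability and the limit is continuous in $r$, also $\PP(\cF\le r)\to F_{\rm GUE}(r)$. \qed

\subsection{Proof of Theorem \ref{thmTail}}\label{secTail}

Again assume $M\ge N$. Let $C$ and $\eps_0$ be given by Proposition \ref{propBound} with $r_0=0$ and $k=2$, and choose $\rho=(r/2C)^{1/2}$. There is a $c_0>0$ such that $\rho\ge1$ and $\eps\le\eps_0$ whenever $2C\le r\le c_0M^{2/3}$. In this range the exponent in \eqref{Kbound} is $C\rho^3-\rho r=-c_2r^{3/2}$, with $c_2=(8C)^{-1/2}$. By \eqref{rescaled} and Lemma \ref{lemFred}(i),
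\[
(1-e^{-1})\,\PP(\cF\ge r)\le1-\det(I+K_\eps)\le e^{-c_2r^{3/2}}\sum_{n\ge1}\frac{n^{n/2}C^n}{n!}.
\]
For $r>c_0M^{2/3}\ge2C$, use $\PP(\cF\ge r)\le\PP(\cF\ge c_0M^{2/3})\le C_1e^{-c_1M}$. In the remaining cases either $r$ or $M$ is bounded, and it suffices to enlarge $C_2$ or $C_1$. \qed

\subsection{Proof of Theorem \ref{thmBBP}}\label{secProofBBP}

The perturbation multiplies the integrand by a factor of polynomial size, and forces a bounded change in the contours. We check that Proposition \ref{propBound} absorbs both.

\step{1} We make two reductions. Replacing $(M,N)$ by $(M+\mm,N+\nn)$ changes $z_c$ and $\sigma$ by $O(1/M)$ and $\mu$ by $O(1)$. As $F_{{\rm BBP};\vec x,\vec y}$ is continuous, we may suppose, after decreasing $\delta$, that the polymer has size $M\times N$ including the perturbed rows and columns.

The transposed polymer has column parameters $\theta-a_j$ and row parameters $\theta-\alpha_i$, so transposition replaces $(\vec x,\vec y)$ by $(-\vec y,-\vec x)$. The $n$th term of $F_{{\rm BBP};\vec x,\vec y}(r)$ is \eqref{nthterm} with $P=X^{\rm BBP}$ and $Q(v,w)=1/(w-v)$. The substitution $(v_i,w_i)\mapsto(-w_i,-v_i)$ shows that it is unchanged by this replacement. So we may assume $M\ge N$. We use the notation of Section \ref{secAsym} with $\rho=1$ and $r$ fixed.

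\step{2} We describe the extra factor. Compared with the i.i.d.\ case, $W(z)$ is multiplied by
\[
B(z)=\frac{\prod_{j\le\nn}(z-a_j)}{\prod_{i\le\mm}(\alpha_i-z)}\,\tilde B(z),\qquad
\tilde B(z)=\prod_{j\le\nn}\frac{\Gamma(z)}{\Gamma(1+z-a_j)}\prod_{i\le\mm}\frac{\Gamma(1+\alpha_i-z)}{\Gamma(\theta-z)} .
\]
For small $c>0$ and large $M$, the function $\tilde B$ has no zeros or poles in $\{|\Re z-z_c|\le|\Im z|+c\}$. By Stirling's formula, $\tilde B$ and $1/\tilde B$ are polynomially bounded there, uniformly in $M$. Hence the factor $B_\eps(w,v)=B(z_c+\eps w)/B(z_c+\eps v)$, which multiplies $X_\eps(w,v)$, satisfies
\begin{equation}\label{Bbound}
B_\eps(w,v)\to\beta(w)/\beta(v),\qquad|B_\eps(w,v)|\le C(1+|w|)^{k_1}(1+|v|)^{k_1}\quad\text{for large }M.
\end{equation}
This holds for $v,w$ in any fixed region $\{|\Re\zeta|\le|\Im\zeta|+C'\}$, with $v$ bounded away from the $x_j$ and $w$ bounded away from the $y_i$. The exponent $k_1\ge0$ depends only on $\theta,\mm,\nn$.

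\step{3} We choose the contours. In Proposition \ref{propBound} take $r_0=|r|$, $k=k_1+2$ and a large $h_0>1+|w_0|$. Let $\cL$ be $\ell_1$ with the segment $[1-\ii h_0,1+\ii h_0]$ replaced by the two segments joining its endpoints to $w_0$. Let $\cC_h'$ be $\cC_h$ with $[-\ii h_0,\ii h_0]$ replaced by the two segments joining its endpoints to $v_0$. Then $\cC'_h$ lies to the left of $\cL$, at a distance that is bounded below uniformly in $h\ge h_0$.

For large $M$, Theorem \ref{thmLaplace} applies with $b=z_c+\eps w_0$. We claim that $\ell_b$ can be deformed to $z_c+\eps\cL$. The region between these contours has width less than $1/2$ and meets the real axis only at $b$. For $w,w'$ in this region, the poles \eqref{poles} never meet the poles $w',w,w+1,\dots$. So \eqref{defK}, with a contour separating the two families, defines a holomorphic function of $(w,w')$. Formula \eqref{series}, with $\Pi_2$ replaced by a thin half-strip around $(-\infty,\max(\vec a)]$, again gives $K(w,w')=O((1+|w|)^{-2})$ for fixed $M,N$. Cauchy's theorem, applied to each variable of the Fredholm series, proves the claim.

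Thus \eqref{rescaled} holds with $\ell_1$ replaced by $\cL$ and $X_\eps$ replaced by $B_\eps X_\eps$. For $w\in\cL$ we may take $\cC=\cC_h'$, where $h$ is determined by $\eta=\Im w$ as in Proposition \ref{propBound}. Indeed, $\cC_h'$ crosses the real axis at $v_0>\max(\vec x)$, and \eqref{gap} still places the poles $w-n/\eps$ between its branches.

\step{4} We pass to the limit. On the new segments $H(\zeta)+r\zeta$ is bounded, by \eqref{taylor}, and $\Re H(\ii h)\ge0$ by Lemma \ref{lemMono}(a). So \eqref{vbound} and \eqref{wbound} persist up to additive constants. The bound \eqref{sine} persists up to a constant factor. This is because \eqref{gap} covers the points $v$ on the branches with $|\Re v|\ge2$, while for all other $v$ the quantity $\Re(v-w)$ is bounded and $|v-w|$ is bounded below. Hence \eqref{Xbound} holds for $w\in\cL$ and $v\in\cC'_h$, with a larger constant.

Combine this with \eqref{Bbound} and the inequality $|v|\le h+2|\Re v|$ on $\cC_h'$. After integrating in $v$, the kernel is dominated by $C(1+|\eta|)^{2+2k_1-2k}=C(1+|\eta|)^{-2}$. By dominated convergence it tends pointwise to
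\[
\frac1{2\pi\ii}\int_{\cC_h'}\frac{X^{\rm BBP}(w,v)}{w'-v}\,dv ,
\]
and by Lemma \ref{lemFred}(i) the determinants converge. In the limit we may replace $\cC_h'$ by $\cC'_{h_0}$. The $n$th term of the limiting determinant is then \eqref{nthterm} with $P=X^{\rm BBP}$, $Q(v,w)=1/(w-v)$, $w_i\in\cL$ and $v_i\in\cC'_{h_0}$. Move $\cL$ to the right onto $C_{w_0,\pi/4}$, and then move $\cC'_{h_0}$ onto $C_{v_0,3\pi/4}$. No poles are crossed, and the integrand has at least Gaussian decay in the regions swept out. By Step 1, the result is the $n$th term of $F_{{\rm BBP};\vec x,\vec y}(r)$. The last paragraph of Section \ref{secProofGUE} uses only the continuity of the limit, and so completes the proof. \qed

\begin{thebibliography}{BCFV15}

\bibitem[AGZ10]{AGZ}
G.~W. Anderson, A.~Guionnet and O.~Zeitouni,
\emph{An Introduction to Random Matrices},
Cambridge University Press, 2010.

\bibitem[BBP05]{BBP}
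J.~Baik, G.~Ben Arous and S.~P\'ech\'e,
Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices,
\emph{Ann. Probab.} 33 (2005), 1643--1697.

\bibitem[BCD21]{BCD}
G.~Barraquand, I.~Corwin and E.~Dimitrov,
Fluctuations of the log-gamma polymer free energy with general parameters and slopes,
\emph{Probab. Theory Related Fields} 181 (2021), 113--195. Statement numbers refer to arXiv:2012.12316.

\bibitem[BCF14]{BCF}
A.~Borodin, I.~Corwin and P.~Ferrari,
Free energy fluctuations for directed polymers in random media in $1+1$ dimension,
\emph{Comm. Pure Appl. Math.} 67 (2014), 1129--1214.

\bibitem[BCFV15]{BCFV}
A.~Borodin, I.~Corwin, P.~Ferrari and B.~Vet\H{o},
Height fluctuations for the stationary KPZ equation,
\emph{Math. Phys. Anal. Geom.} 18 (2015), Art.~20.

\bibitem[BCR13]{BCR}
A.~Borodin, I.~Corwin and D.~Remenik,
Log-gamma polymer free energy fluctuations via a Fredholm determinant identity,
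\emph{Comm. Math. Phys.} 324 (2013), 215--232.

\bibitem[BP08]{BP}
A.~Borodin and S.~P\'ech\'e,
Airy kernel with two sets of parameters in directed percolation and random matrix theory,
\emph{J. Stat. Phys.} 132 (2008), 275--290.

\bibitem[COSZ14]{COSZ}
I.~Corwin, N.~O'Connell, T.~Sepp\"al\"ainen and N.~Zygouras,
Tropical combinatorics and Whittaker functions,
\emph{Duke Math. J.} 163 (2014), 513--563.

\bibitem[IMS22]{IMS}
T.~Imamura, M.~Mucciconi and T.~Sasamoto,
Solvable models in the KPZ class: approach through periodic and free boundary Schur measures,
arXiv:2204.08420.

\bibitem[KQ18]{KQ}
A.~Krishnan and J.~Quastel,
Tracy--Widom fluctuations for perturbations of the log-gamma polymer in intermediate disorder,
\emph{Ann. Appl. Probab.} 28 (2018), 3736--3764.

\bibitem[Sep12]{Sep}
T.~Sepp\"al\"ainen,
Scaling for a one-dimensional directed polymer with boundary conditions,
\emph{Ann. Probab.} 40 (2012), 19--73.

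\bibitem[TW94]{TW}
C.~A. Tracy and H.~Widom,
Level-spacing distributions and the Airy kernel,
\emph{Comm. Math. Phys.} 159 (1994), 151--174.

\end{thebibliography}

\end{document}
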